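\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pa}{\mathfrak{P}}
\newcommand{\est}[1]{\langle #1\rangle}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An energy proof of the multi-product representation]{An energy proof of the pseudodifferential multi-product representation for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isozaki and Le Rousseau showed that the solution operator of a second-order parabolic equation with Weyl symbol $q$ is a limit of products of operators with symbols $e^{-hq}$. We give a short proof from the first two terms of the Weyl composition formula and the ordinary energy estimate, without the Fefferman--Phong inequality. The conclusion is stronger than the original one: the products converge in the operator norm of every $H^s$, uniformly in time, both on $\R^n$ and on a compact manifold.
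\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\est{\xi}=(1+|\xi|^2)^{1/2}$, and let $S^m$ be the Fr\'echet space of smooth functions $a$ on $\R^n\times\R^n$ for which all the seminorms $\sup\,\est{\xi}^{|\gamma|-m}|\partial_x^\beta\partial_\xi^\gamma a(x,\xi)|$ are finite. The Weyl quantizations
\[
a^w v(x)=(2\pi)^{-n}\iint e^{i\langle x-y,\xi\rangle}\,a\big((x+y)/2,\xi\big)\,v(y)\,dy\,d\xi,\qquad a\in S^m,
\]
form the space $\Psi^m$. A family of operators is \emph{bounded in $\Psi^m$} if its symbols are bounded in $S^m$.

Let $A(t)=q(t)^w$, where $q(t)\in S^2$ is strongly elliptic and H\"older continuous of order $\alpha$ in $t$. We write $u(t)=U(t,0)u_0$ for the solution of
\begin{equation}\label{eq:cauchy}
\partial_t u+A(t)u=0,\quad 0<t\le T,\qquad u(0)=u_0\in H^s(\R^n).
\end{equation}
One time step of length $h$, starting at time $t$, is approximated by $P(t,h)=(e^{-hq(t)})^w$. A subdivision $\Pa=\{0=t_0<\dots<t_N=T\}$, with mesh $\Delta=\max_j(t_{j+1}-t_j)$, gives the multi-product
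\begin{equation}\label{eq:product}
\W_{\Pa,t}=P(t_j,t-t_j)\,P(t_{j-1},t_j-t_{j-1})\cdots P(t_0,t_1-t_0),\qquad t_j\le t\le t_{j+1}.
\end{equation}

This Ansatz is that of Isozaki and Le Rousseau. Their main theorem \cite[Theorem~3.8]{ILR} states that $\W_{\Pa,t}\to U(t,0)$ in three senses: in norm with a loss of derivatives, in norm in the mean over $t$, and strongly. They prove a counterpart for $s=0$ on compact manifolds \cite[Theorem~4.7]{ILR}. We shall obtain all these statements from the single estimate
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|\W_{\Pa,t}-U(t,0)\|_{(H^s,H^s)}\le C\Delta^\alpha,
\end{equation}
which we prove for every real $s$ in both settings (Theorems~\ref{thm:main} and~\ref{thm:manifold}).

The hard step in \cite{ILR} is stability. It is deduced from the bound $\|P(t,h)\|_{(H^s,H^s)}\le 1+Ch$. That bound is proved by expanding triple Weyl products, tracking $h$ through their oscillatory-integral remainders, and applying the Fefferman--Phong inequality \cite{FP}. We look instead at the equation that $P$ satisfies. The residual
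\begin{equation}\label{eq:residual}
R(t,h)=\big(\partial_h+A(t)\big)P(t,h)
\end{equation}
is of order \emph{zero}, uniformly in $h$. Thus $\W_{\Pa,t}u_0$ solves a parabolic equation whose source term is a bounded operator applied to an earlier value of the solution, and stability follows from the energy estimate and Gronwall's lemma. The energy estimate also shows that the multi-product gains one derivative in the mean. This gain removes the loss of derivatives, so no interpolation argument is needed. On a manifold the same reasoning applies, and only principal symbols have to be compared between charts. The weighted estimate, the second atlas and the refined change-of-variables formulae of \cite{ILR} are not used.

Several ingredients are already in \cite{ILR}: the symbol bounds for $e^{-hq}$, the use of an energy estimate for the error, and the identity $\{q,e^{-hq}\}=0$, which serves there to show that $R=O(h)$ in $\Psi^2$ \cite[Lemma~3.7]{ILR}. We reprove what we need. That the exponential of the symbol solves the equation up to lower order is the first step of the classical parametrix construction; see Tsutsumi \cite{Ts}. Texier \cite{Te} compares such exponentials with the exact flow, for symbols of order zero, and derives semigroup bounds and G{\aa}rding inequalities. Freezing coefficients in Lions' space, and estimating the resulting error in operator norm, are familiar from the theory of non-autonomous forms; see Sani and Laasri \cite{SL} and El-Mennaoui and Laasri \cite[Section~1]{EL}.

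A different route to time slicing is that of N.~Kumano-go \cite{K}, extended by Potrykus \cite{P}. It estimates the symbol of the whole product, in the standard quantization, by the calculus of multiple symbols. It also covers degenerate equations, which we do not treat. Operator-norm error bounds for Trotter products of parabolic propagators can be found in \cite{IT,NSZ}. These works concern other products. We know of no proof of the theorems of \cite{ILR} besides the original one, and of no earlier statement of \eqref{eq:main}.

We set $\Lambda=\est{D_x}$ and $(v,z)_s=(\Lambda^sv,\Lambda^sz)_{L^2}$, with norm $\|\cdot\|_s$. This inner product extends to a duality between $H^{s-1}$ and $H^{s+1}$. We write $H^\infty=\bigcap_sH^s$, and $\|\cdot\|_{(E,F)}$ for the norm of $\mathcal L(E,F)$. The Poisson bracket is $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The constants $c,C>0$ may depend on $T$, on the equation and on the Sobolev index, but never on $t,h\in[0,T]$, on $\Pa$ or on $u_0$. On $\R^n$ we use only the following part of the calculus \cite[Theorems~18.5.4 and~18.6.3]{H}.

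\begin{proposition}\label{prop:calculus}
Let $a$ and $b$ range over bounded subsets of $S^m$ and $S^{m'}$. Then $a^w$ is bounded in $\mathcal L(H^{\sigma+m},H^{\sigma})$ for every $\sigma\in\R$, its formal adjoint is $\bar a^w$, and
\[
a^wb^w-\Big(ab+\frac1{2i}\{a,b\}\Big)^w\quad\text{is bounded in }\Psi^{m+m'-2}.
\]
\end{proposition}

Section~\ref{sec:residual} estimates the residual. Section~\ref{sec:convergence} proves stability and convergence on $\R^n$, and Section~\ref{sec:manifold} treats compact manifolds. The classical proof of the energy estimate is recalled in Appendix~\ref{app:energy}.

\section{Two $H^s$ bounds for the residual}\label{sec:residual}

\begin{assumption}\label{ass:elliptic}
The symbols $q(t)$, $0\le t\le T$, are bounded in $S^2$, and $\Re q(t,x,\xi)\ge c\est{\xi}^2-C$ for all $t,x,\xi$.
\end{assumption}

This covers the symbols of \cite{ILR}, which have the form $q_2+q_1$ with $q_2$ real and uniformly elliptic, positive for large $\xi$, and $q_1$ bounded in $S^1$.

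\begin{theorem}\label{thm:residual}
The residual \eqref{eq:residual} vanishes at $h=0$, and $\partial_h^kR$ is bounded in $\Psi^{2k}$ for $k=0,1$. Consequently, for every $\sigma\in\R$,
\begin{equation}\label{eq:two}
\|R(t,h)v\|_\sigma\le C\|v\|_\sigma
\qquad\text{and}\qquad
\|R(t,h)v\|_\sigma\le Ch\|v\|_{\sigma+2}.
\end{equation}
\end{theorem}

The proof needs one elementary lemma. Its second assertion is used only in Section~\ref{sec:manifold}.

\begin{lemma}\label{lem:symbol}
The symbol $p=e^{-hq(t)}$ is bounded in $S^0$, and $hp$ is bounded in $S^{-2}$.
\end{lemma}

\begin{proof}
By the chain rule, $\partial_x^\beta\partial_\xi^\gamma p$ is a finite sum of terms $h^l b\,p$ with $l\ge0$ and $|b|\le C\est{\xi}^{2l-|\gamma|}$. Since $|p|\le Ce^{-ch\est{\xi}^2}$, both $(h\est{\xi}^2)^l|p|$ and $(h\est{\xi}^2)^{l+1}|p|$ are uniformly bounded.
\end{proof}

It follows that $\partial_h^kp=(-q)^kp$ is bounded in $S^{2k}$ for every $k$. By Taylor's formula and Proposition~\ref{prop:calculus}, for $v\in H^\infty$ the map $h\mapsto P(t,h)v$ is smooth with values in each $H^\sigma$, and its derivatives are $(\partial_h^kp)^wv$. Derivatives of operators in $h$ are meant in this sense.

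\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Let $b=(-q)^kp$. Then
\[
\partial_h^kR=q^wb^w-(qb)^w .
\]
As $b$ is an entire function of $q$, we have $\{q,b\}=0$. Proposition~\ref{prop:calculus}, with $m=2$ and $m'=2k$, shows that $\partial_h^kR$ is bounded in $\Psi^{2k}$. The case $k=0$ gives the first bound in \eqref{eq:two}. At $h=0$ we have $p=1$, so $R(t,0)=0$. Integrating the case $k=1$ from $0$ to $h$ gives the second bound.
\end{proof}

\section{The multi-product on $\R^n$: stability and convergence}\label{sec:convergence}

We add the hypothesis on time dependence made in \cite{ILR}.

\begin{assumption}\label{ass:holder}
For some $0<\alpha\le1$, the symbols $(t'-t)^{-\alpha}\big(q(t')-q(t)\big)$, $0\le t<t'\le T$, are bounded in $S^2$.
\end{assumption}

Fix $s\in\R$. Proposition~\ref{prop:calculus} and the elementary G{\aa}rding inequality (see Appendix~\ref{app:energy}) give
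\begin{gather}
\|A(t)v\|_{s-1}\le C\|v\|_{s+1},\qquad
\|(A(t')-A(t))v\|_{s-1}\le C|t'-t|^\alpha\|v\|_{s+1},\label{eq:holder}\\
\Re\,(A(t)v,v)_s\ge c\|v\|_{s+1}^2-C\|v\|_s^2.\label{eq:garding}
\end{gather}

Let $X$ be the space of $f\in L^2(0,T;H^{s+1})$ with $f'\in L^2(0,T;H^{s-1})$. We recall two classical facts, due to Lions; see \cite[Chapter~III]{Sh}. First, every $f\in X$ is continuous with values in $H^s$, and $\|f\|_s^2$ is absolutely continuous with derivative $2\Re\,(f',f)_s$. Second, under \eqref{eq:holder} and \eqref{eq:garding}, problem \eqref{eq:cauchy} has a unique solution in $X$ for each $u_0\in H^s$. The second fact serves only to define $U(t,0)$. For $f\in X$ we set
\[
E_f(t)=\|f(t)\|_s^2+\int_0^t\big(\|f\|_{s+1}^2+\|f'\|_{s-1}^2\big)\,dt'.
\]
The usual energy estimate, proved in Appendix~\ref{app:energy}, requires no continuity of the operator in time.

\begin{lemma}\label{lem:energy}
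Let $B(t)=A(\vartheta(t))$, where $\vartheta:[0,T]\to[0,T]$ is measurable. Then, with $C$ independent of $\vartheta$,
\[
E_f(t)\le C\|f(0)\|_s^2+C\int_0^t\|f'+Bf\|_{s-1}^2\,dt',\qquad f\in X,\quad 0\le t\le T.
\]
\end{lemma}

Let $u_0\in H^\infty$ and $w(t)=\W_{\Pa,t}u_0$. Since $P(t,0)=\id$, the function $w$ is continuous and piecewise smooth with values in every $H^\sigma$. In particular $w\in X$. Write $\tau=\tau(t)=t_j$ for $t_j\le t<t_{j+1}$. Then $w(t)=P(\tau,t-\tau)w(\tau)$, so that, away from the points $t_j$,
\begin{equation}\label{eq:w}
w'(t)+A(\tau)w(t)=R(\tau,t-\tau)\,w(\tau).
\end{equation}

\subsection{Stability}

\begin{proposition}\label{prop:stability}
We have $E_w(t)\le C\|u_0\|_s^2$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
Let $m(t)=\max_{t'\le t}\|w(t')\|_s^2$. By the first bound in \eqref{eq:two}, the squared $H^{s-1}$ norm of the right-hand side of \eqref{eq:w} is at most $Cm(t)$. Lemma~\ref{lem:energy}, with $\vartheta=\tau$, gives
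\begin{equation}\label{eq:gronwall}
E_w(t)\le C\|u_0\|_s^2+C\int_0^tm(t')\,dt'.
\end{equation}
The right-hand side is nondecreasing in $t$, so it also bounds $m(t)$. Gronwall's lemma yields $m(T)\le C\|u_0\|_s^2$, which we insert in \eqref{eq:gronwall}.
\end{proof}

\subsection{Convergence}

The integral part of $E_w$ controls the consistency error.

\begin{proposition}\label{prop:consistency}
We have $\displaystyle\int_0^T\|w'(t)+A(t)w(t)\|_{s-1}^2\,dt\le C\Delta^{2\alpha}E_w(T)$.
\end{proposition}

\begin{proof}
With $R=R(\tau,t-\tau)$, equation \eqref{eq:w} can be written
\[
w'(t)+A(t)w(t)=\big(A(t)-A(\tau)\big)w(t)+Rw(t)-R\big(w(t)-w(\tau)\big).
\]
Apply \eqref{eq:holder} to the first term, the second bound in \eqref{eq:two} to the second term, and the first bound in \eqref{eq:two} to the third. This gives
\[
\|w'(t)+A(t)w(t)\|_{s-1}\le C(\Delta^\alpha+\Delta)\|w(t)\|_{s+1}+C\|w(t)-w(\tau)\|_{s-1}.
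\]
For $t_j\le t<t_{j+1}$, the Cauchy--Schwarz inequality gives $\|w(t)-w(\tau)\|_{s-1}^2\le\Delta\int_{t_j}^{t_{j+1}}\|w'\|_{s-1}^2\,dt'$. Hence
\[
\int_0^T\|w(t)-w(\tau)\|_{s-1}^2\,dt\le\Delta^2\int_0^T\|w'\|_{s-1}^2\,dt.
\]
The result follows, since $\Delta\le T^{1-\alpha}\Delta^\alpha$.
\end{proof}

We can now prove the main theorem. Assertions (i)--(iii) make up \cite[Theorem~3.8]{ILR}.

\begin{theorem}\label{thm:main}
Let $q$ satisfy Assumptions~\ref{ass:elliptic} and~\ref{ass:holder}, and let $s\in\R$. There is a constant $C$ such that, for every subdivision $\Pa$ of $[0,T]$,
\[
\sup_{0\le t\le T}\|\W_{\Pa,t}-U(t,0)\|_{(H^s,H^s)}\le C\Delta^\alpha .
\]
In particular:
\begin{enumerate}
\item[(i)] $\|\W_{\Pa,t}-U(t,0)\|_{(H^s,H^{s-1+r})}\le C\Delta^{\alpha(1-r)}$ for $0\le t\le T$ and $0\le r<1$;
\item[(ii)] $\big(\int_0^T\|\W_{\Pa,t}-U(t,0)\|_{(H^s,H^s)}^2\,dt\big)^{1/2}\le C\Delta^\alpha$;
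\item[(iii)] $\W_{\Pa,t}\to U(t,0)$ strongly on $H^s$ as $\Delta\to0$, uniformly in $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_0\in H^\infty$. The error $f(t)=w(t)-U(t,0)u_0$ lies in $X$ and satisfies $f(0)=0$ and $f'+Af=w'+Aw$. Lemma~\ref{lem:energy}, with $\vartheta(t)=t$, and Propositions~\ref{prop:consistency} and~\ref{prop:stability} give
\[
\|f(t)\|_s^2\le E_f(t)\le C\Delta^{2\alpha}E_w(T)\le C\Delta^{2\alpha}\|u_0\|_s^2 .
\]
Both $\W_{\Pa,t}$ and $U(t,0)$ are bounded on $H^s$, the latter by Lemma~\ref{lem:energy}. The estimate therefore extends to all $u_0\in H^s$ by density.

Assertion (i) follows from $\|\cdot\|_{s-1+r}\le\|\cdot\|_s$ and $\Delta\le T$. Assertions (ii) and (iii) are immediate. The integrand in (ii) is measurable because it is a supremum of continuous functions of $t$.
\end{proof}

\begin{remark}
The exponent in \eqref{eq:main} is optimal. Take $q=(1+t^\alpha)|\xi|^2$ and $t=t_1=\Delta$. Then $\W_{\Pa,t}-U(t,0)$ is a Fourier multiplier, whose value where $\Delta|\xi|^2=1$ is $e^{-1}\big(1-e^{-\Delta^\alpha/(1+\alpha)}\big)\ge c\Delta^\alpha$.
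\end{remark}

\begin{remark}
The one-step bound of \cite[Theorem~2.2]{ILR} was not used, but for $0\le h\le T$ it follows at once. For $v\in H^\infty$ and $f(h)=P(t,h)v$, estimates \eqref{eq:garding} and \eqref{eq:two} and Lemma~\ref{lem:symbol} give
\[
\partial_h\|f\|_s^2=-2\Re\,(A(t)f,f)_s+2\Re\,(R(t,h)v,f)_s\le C\|v\|_s^2 .
\]
Hence $\|P(t,h)\|_{(H^s,H^s)}\le1+Ch$.
\end{remark}

\section{The multi-product on a compact manifold}\label{sec:manifold}

\subsection{Setting and notation}

Let $\M$ be a smooth compact manifold without boundary, with Riemannian metrics $g(t)$, $0\le t\le T$, uniformly equivalent to $g(0)$. Let $A(t)$ be a second-order differential operator on $\M$ with principal symbol $a(t,x,\xi)=|\xi|_{g(t)}^2$.

\begin{assumption}\label{ass:manifold}
In each chart the coefficients of $A(t)$ are smooth in $x$. They and all their $x$-derivatives are H\"older continuous of order $\alpha\in(0,1]$ in $t$, locally uniformly in $x$.
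\end{assumption}

We define $L^2(\M)$ by the volume of $g(0)$. The Sobolev norms are defined by $\Lambda=(1+L)^{1/2}$, where $L\ge0$ is the Laplace--Beltrami operator of $g(0)$. Then \eqref{eq:holder} holds, and so does \eqref{eq:garding} (see Appendix~\ref{app:energy}).

We recall the Ansatz of \cite[Section~4.1]{ILR}. Take a finite atlas $(\theta_\nu)$, each chart being identified with its image in $\R^n$, and real functions $\varphi_\nu\in C_c^\infty(\theta_\nu)$ with $\sum_\nu\varphi_\nu^2=1$. Let $Q(t)$ be the differential operator such that
\begin{equation}\label{eq:Q}
\sum_\nu\varphi_\nu Q(t)\varphi_\nu=A(t).
\end{equation}
It is unique, because the left-hand side has the same principal symbol as $Q(t)$. It is given by
\[
Q=A+V,\qquad V=\frac12\sum_\nu[\varphi_\nu,[\varphi_\nu,A]]=A-\sum_\nu\varphi_\nu A\varphi_\nu .
\]
Indeed, $V$ has order zero, so it is the multiplication by a function, bounded in $C^\infty(\M)$, and $\sum_\nu\varphi_\nu V\varphi_\nu=V$. This computation is the IMS localization formula \cite[Section~3.1]{CFKS}.

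Take the Weyl symbol of $Q(t)$ in the chart $\theta_\nu$, over a fixed neighborhood of $\supp\varphi_\nu$. Let $q_\nu(t)$ be any extension of it to $\R^n\times\R^n$ that is polynomial in $\xi$ and satisfies Assumption~\ref{ass:elliptic}. For instance, one may glue it to $|\xi|^2$ with a cut-off in $x$. Differential operators are local, so $\varphi_\nu q_\nu^w=\varphi_\nu Q$. The one-step operator is
\[
P(t,h)=\sum_\nu\varphi_\nu\,p_\nu^w\,\varphi_\nu,\qquad p_\nu=e^{-hq_\nu(t)} .
\]
It is bounded on each $H^\sigma(\M)$ and smooth in $h$ on $H^\infty(\M)$, and $P(t,0)=\id$. We define $\W_{\Pa,t}$ and $R(t,h)$ by \eqref{eq:product} and \eqref{eq:residual}.

We use the invariance of the principal symbol in the following standard form; see \cite[Theorem~18.1.17]{H} and the discussion of manifolds that follows it.

\begin{proposition}\label{prop:principal}
For each $\nu$, let $F_\nu\subset\theta_\nu$ be compact, and let $B_\nu$ be a bounded family in $\Psi^m$ with kernels supported in $F_\nu\times F_\nu$. Suppose that $B_\nu-b_\nu^w$ is bounded in $\Psi^{m-1}$, where $b_\nu$ vanishes for $x\notin F_\nu$. If $\sum_\nu b_\nu=0$ as a function on $T^*\M$, then $\sum_\nu B_\nu$ is bounded in $\mathcal L(H^{\sigma+m-1}(\M),H^\sigma(\M))$ for every $\sigma\in\R$.
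\end{proposition}

\subsection{Residual estimate}

\begin{proposition}\label{prop:residualM}
Both bounds in \eqref{eq:two} hold on $\M$, for every $\sigma\in\R$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, $R(t,0)=A-\sum_\nu\varphi_\nu Q\varphi_\nu=0$. As in Section~\ref{sec:residual}, it suffices to show that $\partial_h^kR$ is bounded in $\mathcal L(H^{\sigma+2k},H^\sigma)$ for $k=0,1$. From $A\varphi_\nu=\varphi_\nu Q-V\varphi_\nu+[A,\varphi_\nu]$ we get
\[
R=\sum_\nu\varphi_\nu\big((\partial_h+q_\nu^w)p_\nu^w\big)\varphi_\nu-VP+\sum_\nu K_\nu,
\qquad K_\nu=[A,\varphi_\nu]\,p_\nu^w\,\varphi_\nu .
\]
The first two terms satisfy the required bounds, by Theorem~\ref{thm:residual} and Lemma~\ref{lem:symbol}. Each $\partial_h^kK_\nu$ is bounded in $\Psi^{2k+1}$, with principal symbol $-i\{a,\varphi_\nu\}\varphi_\nu\,\partial_h^kp_\nu$, and its kernel is supported in $\supp\varphi_\nu\times\supp\varphi_\nu$. We show that these principal symbols cancel.

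Let $a_\nu$ be the part of $q_\nu$ that is homogeneous of degree two. It equals $a$ near $\supp\varphi_\nu$, and $d_\nu=q_\nu-a_\nu$ is bounded in $S^1$. The symbols $a_\nu+\rho d_\nu$ thus satisfy Assumption~\ref{ass:elliptic} uniformly in $\rho\in[0,1]$. By Lemma~\ref{lem:symbol}, the symbols
\[
e_\nu:=p_\nu-e^{-ha_\nu}=-d_\nu\int_0^1h\,e^{-h(a_\nu+\rho d_\nu)}\,d\rho
\qquad\text{and}\qquad
\partial_he_\nu=-d_\nu p_\nu-a_\nu e_\nu
\]
are bounded in $S^{-1}$ and $S^1$ respectively. Modulo a bounded family in $S^{2k}$, the symbol of $\partial_h^kK_\nu$ is therefore
\[
b_\nu=-i\{a,\varphi_\nu\}\varphi_\nu\,\partial_h^ke^{-ha}=\frac1{2i}\{a,\varphi_\nu^2\}\,\partial_h^ke^{-ha}.
\]
This expression is defined invariantly on $T^*\M$, and $\sum_\nu b_\nu=0$ because $\sum_\nu\varphi_\nu^2=1$. Proposition~\ref{prop:principal}, with $m=2k+1$, completes the proof.
\end{proof}

\subsection{The representation theorem}

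For $s=0$, assertions (i)--(iii) in the next theorem make up \cite[Theorem~4.7]{ILR}.

\begin{theorem}\label{thm:manifold}
Let $A(t)$ satisfy Assumption~\ref{ass:manifold}, let $U(t,0)$ be the solution operator of $\partial_tu+A(t)u=0$ on $\M$, and let $s\in\R$. Then estimate \eqref{eq:main} and assertions {\rm(i)--(iii)} of Theorem~\ref{thm:main} hold in the Sobolev spaces of $\M$.
\end{theorem}

\begin{proof}
The proofs in Section~\ref{sec:convergence} use only \eqref{eq:holder}, \eqref{eq:garding}, the bounds \eqref{eq:two}, and the fact that $P(t,h)$ is bounded on each $H^\sigma$, smooth in $h$ on $H^\infty$ and equal to $\id$ at $h=0$. All of these hold on $\M$.
\end{proof}

\appendix

\section{Proofs of the classical estimates}\label{app:energy}

\subsection{Proof of G{\aa}rding's inequality \eqref{eq:garding}}

It is enough to prove that
\begin{equation}\label{eq:garding0}
\Re\,(Az,z)_0\ge c\|z\|_1^2-C\|z\|_1\|z\|_0,\qquad z\in H^1.
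\end{equation}
Indeed, $\Lambda^sA\Lambda^{-s}-A=[\Lambda^s,A]\Lambda^{-s}$ is a bounded family of operators of order one. On $\R^n$ this follows from Proposition~\ref{prop:calculus}. On $\M$ it holds because $\Lambda^s$ is a pseudodifferential operator of order $s$ \cite{Se}. So \eqref{eq:garding0} remains true with $\Lambda^sA\Lambda^{-s}$ in place of $A$. Taking $z=\Lambda^sv$ and applying Young's inequality gives \eqref{eq:garding}.

On $\R^n$, choose $c$ and $C$ with $\Re q+C\ge2c\est{\xi}^2$. The symbol $b=(\Re q+C-c\est{\xi}^2)^{1/2}$ is real and bounded in $S^1$. By Proposition~\ref{prop:calculus}, $\frac12(A+A^*)=(\Re q)^w$ equals $(b^w)^2+c\Lambda^2$ modulo a bounded family in $\Psi^0$. Since $(b^w)^2\ge0$, we obtain \eqref{eq:garding0}.

On $\M$, the operator $A(t)$ differs from $z\mapsto-\operatorname{div}_{g(0)}\operatorname{grad}_{g(t)}z$ by a first-order operator with bounded coefficients. An integration by parts gives \eqref{eq:garding0}. \qed

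\subsection{Proof of Lemma~\ref{lem:energy}}

Let $G=f'+Bf$. By \eqref{eq:garding} and Young's inequality, for almost every $t$,
\[
\frac{d}{dt}\|f\|_s^2=2\Re\,(G,f)_s-2\Re\,(Bf,f)_s\le c^{-1}\|G\|_{s-1}^2-c\|f\|_{s+1}^2+2C\|f\|_s^2 .
\]
Multiplying by $e^{-2Ct}$ and integrating gives the stated bound for $\|f(t)\|_s^2+\int_0^t\|f\|_{s+1}^2\,dt'$. The remaining term of $E_f(t)$ is controlled by $\|f'\|_{s-1}\le\|G\|_{s-1}+C\|f\|_{s+1}$. \qed

\begin{thebibliography}{CFKS87}

\bibitem[CFKS87]{CFKS}
H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry}, Springer, Berlin, 1987.

\bibitem[EL17]{EL}
O.~El-Mennaoui and H.~Laasri, \emph{Stability for evolution equations governed by a non-autonomous form}, arXiv:1706.06895.

\bibitem[FP78]{FP}
C.~Fefferman and D.~H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 4673--4674.

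\bibitem[H\"or85]{H}
L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, Berlin, 1985.

\bibitem[ILR09]{ILR}
H.~Isozaki and J.~Le Rousseau, \emph{Pseudodifferential multi-product representation of the solution operator of a parabolic equation}, Comm. Partial Differential Equations \textbf{34} (2009), no.~7. Statement numbers refer to arXiv:0801.3838.

\bibitem[IT98]{IT}
T.~Ichinose and H.~Tamura, \emph{Error estimate in operator norm of exponential product formulas for propagators of parabolic evolution equations}, Osaka J. Math. \textbf{35} (1998), 751--770.

\bibitem[Kum96]{K}
N.~Kumano-go, \emph{A Hamiltonian path integral for a degenerate parabolic pseudo-differential operator}, J. Math. Sci. Univ. Tokyo \textbf{3} (1996), 57--72.

\bibitem[NSZ16]{NSZ}
H.~Neidhardt, A.~Stephan and V.~A. Zagrebnov, \emph{Convergence rate estimates for Trotter product approximations of solution operators for non-autonomous Cauchy problems}, arXiv:1612.06147.

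\bibitem[Pot12]{P}
A.~Potrykus, \emph{A pseudo-differential operator construction of Markov processes using Feynman path integrals}, arXiv:1204.5624.

\bibitem[See67]{Se}
R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem[Sho97]{Sh}
R.~E. Showalter, \emph{Monotone operators in Banach space and nonlinear partial differential equations}, Math. Surveys Monogr. \textbf{49}, Amer. Math. Soc., 1997.

\bibitem[SL14]{SL}
A.~Sani and H.~Laasri, \emph{Evolution equations governed by Lipschitz continuous non-autonomous forms}, arXiv:1411.3882.

\bibitem[Tex14]{Te}
B.~Texier, \emph{Approximations of pseudo-differential flows}, arXiv:1402.6868.

\bibitem[Tsu74]{Ts}
C.~Tsutsumi, \emph{The fundamental solution for a degenerate parabolic pseudo-differential operator}, Proc. Japan Acad. \textbf{50} (1974), 11--15.

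\end{thebibliography}

\end{document}
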